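\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\eE}{\mathbf{e}}
\newcommand{\yY}{\mathbf{y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\;\mathrm{d}}

\begin{document}
\title[Wirtinger's inequality and the ovals]{Balance points, Wirtinger's
inequality and the ovals of Benguria \& Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernstein and Mettler proved that two curvature functionals are non-negative on
closed strictly convex plane curves and vanish exactly on the ovals of Benguria
and Loss. We give a short proof of their theorem, including the case of
equality, which uses only one-variable calculus. Each functional is the
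Wirtinger deficit of an auxiliary curve. We show that each coordinate of this
curve takes opposite values at some pair of antipodal points, and this turns the
deficit into the integral of a sum of squares.
\end{abstract}
\maketitle

\section{Introduction}
Let $\sigma$ be a smooth closed plane curve with length $L(\sigma)$ and
curvature $\kappa$, and let primes denote derivatives in arclength. The ovals
problem, posed by Benguria and Loss in \cite{BL}, asks whether
\begin{equation}\label{OvalsEqn}
 \int_\sigma (f')^2+\kappa^2f^2\dd s\geq
 \frac{(2\pi)^2}{L(\sigma)^2}\int_\sigma f^2\dd s
\end{equation}
for every $f\in H^1(\sigma)$. They found that equality is attained not only on
the circle, but on a whole family, $\mathcal{O}$, of convex curves. We recall
its definition in \S\ref{PrelimSec}.

Burchard and Thomas \cite{BT} established \eqref{OvalsEqn} near $\mathcal{O}$,
while Linde \cite{Linde,Linde2} and Suragan \cite{Suragan1} obtained it with
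smaller constants. Very recently, Suragan \cite{Suragan2} gave a proof of the
sharp inequality. It combines Denzler's existence and regularity theory for
minimizers \cite{Denzler} with a comparison argument for the Euler--Lagrange
equation.

This note concerns two functionals on strictly convex curves which were
introduced by Bernstein and Mettler \cite{BM}:
\begin{align*}
 \mathcal{E}_G[\sigma]&=\int_\sigma\left(\frac{(\kappa')^2}{4\kappa^3}
 -\frac{(2\pi)^2}{L(\sigma)^2}\frac1\kappa\right)\mathrm{d}s+2\pi,\\
 \mathcal{E}_G^*[\sigma]&=\int_\sigma\left(\frac{(\kappa')^2}{4\kappa^2}
 -\kappa^2\right)\mathrm{d}s+\frac{(2\pi)^2}{L(\sigma)}.
\end{align*}
As in \cite{BM}, \emph{strictly convex} means that $\kappa>0$ and that the
tangent makes one full turn. Our purpose is to give an elementary proof of the
main result of that paper.

\begin{thm}[{\cite[Theorem 1.1]{BM}}]\label{MainThm}
Every smooth, closed, strictly convex curve $\sigma$ in $\Real^2$ satisfies
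$\mathcal{E}_G[\sigma]\geq0$ and $\mathcal{E}_G^*[\sigma]\geq0$. In each
inequality, equality holds precisely when $\sigma\in\mathcal{O}$.
\end{thm}

The proof in \cite{BM} is variational. It minimizes over the closure of the set
of circle diffeomorphisms with at least four \emph{balance points}, that is,
points whose antipode is sent to the antipode of their image. The boundary of
this set is treated by symmetrization and smoothing, and the interior by
classifying the solutions of a nonlinear ODE. The statement about
$\mathcal{E}_G$ now also follows from \cite{Suragan2} by taking
$f=\kappa^{-1/2}$. That route rests on \cite{Denzler}, and it does not directly
reach $\mathcal{E}_G^*$, which corresponds to a dual curve that need not be
closed.

We use no minimizers and no differential equations. For a $2\pi$-periodic
function with values in $\Real$ or $\Real^2$, define the \emph{Wirtinger
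deficit}
\[
 Q[w]=\int_0^{2\pi}|w'|^2-|w|^2\dd t.
\]
Both halves of Theorem \ref{MainThm} come from one scalar inequality.

\begin{thm}\label{ScalarThm}
Let $\phi:\Real\to\Real$ be a lift of a smooth orientation preserving
diffeomorphism of $\Real/2\pi\mathbb{Z}$ with at least four balance points. For
every $\omega\in\Real$, the function
\[
 w=\frac{\sin(\phi-\omega)}{\sqrt{\phi'}}
\]
satisfies $Q[w]\geq0$, with equality if and only if $w$ is a linear combination
of $\cos t$ and $\sin t$.
\end{thm}

The new step is Proposition \ref{KeyProp}, which finds a point $a$ with
$w(a+\pi)=-w(a)$. One such point can replace the hypothesis of mean zero in
Wirtinger's inequality. The other ingredients are known, and we include their
short proofs. Writing the energy as a Wirtinger deficit goes back to \cite{BL}.
Balance points and their use in estimating projections are due to Linde
\cite{Linde}, and projections are also the basis of \cite{Suragan1}. The duality
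between the functionals and the hypothesis of four balance points come from
\cite{BM}. The closest earlier argument is \cite[Proposition 4.1]{BM}, which
applies Wirtinger's inequality when \emph{every} point is a balance point.

\section{Preliminaries}\label{PrelimSec}
Write $\eE(t)=(\cos t,\sin t)$. Let $\G$ be the group of smooth maps
$\phi:\Real\to\Real$ with $\phi'>0$ and $\phi(t+2\pi)=\phi(t)+2\pi$. Call
$\phi\in\G$ \emph{M\"obius} if
\[
 \eE\circ\phi=\frac{A\eE}{|A\eE|}\quad\text{for some }A\in\mathrm{SL}(2,\Real).
\]
In this case $\phi^{-1}$ is also M\"obius, with matrix $A^{-1}$.

A dilation multiplies each functional by a positive constant, so from now on we
take $L(\sigma)=2\pi$. Parameterize the closed strictly convex curve $\sigma$
counterclockwise by arclength and write
$\sigma'=(-\sin\phi_\sigma,\cos\phi_\sigma)$. Then $\phi_\sigma\in\G$ and
$\phi_\sigma'=\kappa$. Since $\sigma$ is closed,
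\begin{equation}\label{ClosedEqn}
 \int_0^{2\pi}\eE(\phi_\sigma(s))\dd s=0.
\end{equation}
The family $\mathcal{O}$ consists of the curves for which $\phi_\sigma$ is
M\"obius, together with their dilates; see \cite[\S3]{BM}.

\section{Duality of the functionals}
To $\phi\in\G$ we associate the $2\pi$-periodic curve
\[
 \yY_\phi=\frac{(\cos\phi,\sin\phi)}{\sqrt{\phi'}}.
\]
This is the classical lift with unit Wronskian from projective differential
geometry; see, for instance, \cite[\S1]{Tab}.

\begin{lem}\label{MobLem}
A map $\phi\in\G$ is M\"obius if and only if $\yY_\phi=A\eE$ for some real
$2\times2$ matrix $A$.
\end{lem}
\begin{proof}
If $\yY=r\,(\eE\circ\phi)$ for a positive function $r$, then
$\det(\yY,\yY')=r^2\phi'$. Thus $\yY_\phi$ is the only curve of this form with
$\det(\yY,\yY')=1$. As $\det(A\eE,A\eE')=\det A$, both implications follow.
\end{proof}

The next computation is a form of the duality in \cite[Proposition 3.1]{BM}.

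\begin{lem}\label{DualLem}
If $\phi=\phi_\sigma$, then $\mathcal{E}_G[\sigma]=Q[\yY_\phi]$ and
$\mathcal{E}_G^*[\sigma]=Q[\yY_{\phi^{-1}}]$.
\end{lem}
\begin{proof}
For any $\psi\in\G$, differentiating $\yY_\psi$ gives
\[
 Q[\yY_\psi]=\int_0^{2\pi}\frac{(\psi'')^2}{4(\psi')^3}+\psi'-\frac1{\psi'}\dd t.
\]
For $\psi=\phi$ this is $\mathcal{E}_G[\sigma]$, because $\phi'=\kappa$ has
integral $2\pi$. For $\psi=\phi^{-1}$ we have $\psi'\circ\phi=1/\kappa$ and
$\psi''\circ\phi=-\kappa'/\kappa^3$, so the substitution $t=\phi(s)$ yields
\[
 Q[\yY_\psi]=\int_0^{2\pi}\left(\frac{(\kappa')^2}{4\kappa^3}+\frac1\kappa
 -\kappa\right)\kappa\dd s=\mathcal{E}_G^*[\sigma].\qedhere
\]
\end{proof}

\section{Proving the geometric estimates}
We begin with a variant of Wirtinger's inequality. The way the square is
completed is classical; compare \cite[\S7.7]{HLP}.

\begin{lem}\label{WirtLem}
Let $w:\Real\to\Real$ be smooth and $2\pi$-periodic. If $w(a)+w(a+\pi)=0$ for
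some $a$, then $Q[w]\geq0$, with equality if and only if $w$ is a linear
combination of $\cos t$ and $\sin t$.
\end{lem}
\begin{proof}
Translate so that $a=0$, and set $v=w-w(0)\cos t$. Since $\cos''=-\cos$,
integration by parts gives $Q[w]=Q[v]$. By hypothesis $v$ vanishes on
$\pi\mathbb{Z}$, so $v=h\sin t$ with $h$ smooth. Then
\[
 (v')^2-v^2=(h')^2\sin^2t+(h^2\sin t\cos t)',
\]
and hence
\[
 Q[w]=\int_0^{2\pi}(h')^2\sin^2t\dd t.
\]
This is non-negative, and it is zero exactly when $h$ is constant.
\end{proof}

We will locate the point $a$ with the help of balance points.

\begin{defn}
The \emph{balance points} of $\phi\in\G$ are the zeros of
\[
 g_\phi(t)=\phi(t+\pi)-\phi(t)-\pi.
\]
We call $\phi$ \emph{balanced} if it has two balance points which are distinct
modulo $\pi$.
\end{defn}

Notice that $g_\phi(t+\pi)=-g_\phi(t)$. In particular, a balance point always
exists. Moreover, if $p$ is one, then so is $p+k\pi$ for each $k\in\mathbb{Z}$,
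and
\begin{equation}\label{ShiftEqn}
 \phi(p+k\pi)=\phi(p)+k\pi.
\end{equation}
Being balanced is therefore the hypothesis of Theorem \ref{ScalarThm}. The
following is the part of \cite[Lemma 2.1]{Linde} that is also used in \cite{BM}.

\begin{lem}\label{LindeLem}
If $\sigma$ is closed and strictly convex, then $\phi_\sigma$ and
$\phi_\sigma^{-1}$ are balanced.
\end{lem}
\begin{proof}
Let $\psi=\phi_\sigma^{-1}$ and let $p$ be a zero of $g=g_\psi$. Starting from
\eqref{ClosedEqn}, substitute $s=\psi(t)$ and integrate by parts to get
\begin{align*}
 0=\int_p^{p+2\pi}\psi'(t)\cos(t-p)\dd t
 &=-\int_p^{p+\pi}g'(t)\cos(t-p)\dd t\\
 &=-\int_p^{p+\pi}g(t)\sin(t-p)\dd t.
\end{align*}
Hence $g$ has a zero $q\in(p,p+\pi)$, and $\psi$ is balanced. So is
$\phi_\sigma$, since $\psi(p)$ and $\psi(q)$ are among its balance points and
$\psi(p)<\psi(q)<\psi(p)+\pi$.
\end{proof}

We now come to the main observation.

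\begin{prop}\label{KeyProp}
Let $\phi\in\G$ be balanced, let $\omega\in\Real$ and set
$w=(\phi')^{-1/2}\sin(\phi-\omega)$. Then $W(t)=w(t)+w(t+\pi)$ has a zero.
\end{prop}
\begin{proof}
At a balance point $p$,
\begin{equation}\label{SignEqn}
 W(p)=\left(\frac1{\sqrt{\phi'(p)}}-\frac1{\sqrt{\phi'(p+\pi)}}\right)
 \sin(\phi(p)-\omega),
\end{equation}
and the first factor has the same sign as $g_\phi'(p)=\phi'(p+\pi)-\phi'(p)$.

Suppose that $W$ has no zero. Replacing $\omega$ by $\omega+\pi$ if necessary,
we may assume that $W>0$ everywhere. Consider the interval
\[
 J=\{t\in\Real:\omega<\phi(t)<\omega+\pi\}.
\]
By \eqref{SignEqn}, we have $g_\phi'>0$ at every zero of $g_\phi$ in $J$. These
zeros are thus isolated, and a function cannot cross upward at two consecutive
zeros. Hence $J$ contains at most one balance point.

On the other hand, \eqref{SignEqn} shows that
$\phi(p)\notin\omega+\pi\mathbb{Z}$ for every balance point $p$. By
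\eqref{ShiftEqn}, every balance point is then congruent modulo $\pi$ to one in
$J$. So there is only one balance point modulo $\pi$, contrary to hypothesis.
\end{proof}

Both theorems follow at once.

\begin{proof}[Proof of Theorem \ref{ScalarThm}]
By Proposition \ref{KeyProp}, Lemma \ref{WirtLem} applies to $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $\phi$ be either $\phi_\sigma$ or $\phi_\sigma^{-1}$. By Lemma
\ref{DualLem}, $Q[\yY_\phi]$ equals $\mathcal{E}_G[\sigma]$ in the first case
and $\mathcal{E}_G^*[\sigma]$ in the second. By Lemma \ref{LindeLem}, $\phi$ is
balanced. Apply Theorem \ref{ScalarThm} with $\omega=-\pi/2$ and $\omega=0$,
that is, to the two coordinates of $\yY_\phi$. Adding the results gives
$Q[\yY_\phi]\geq0$, with equality if and only if $\yY_\phi=A\eE$ for some matrix
$A$. By Lemma \ref{MobLem}, this happens exactly when $\phi$ is M\"obius. As
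inversion preserves the M\"obius maps, in both cases this means that
$\sigma\in\mathcal{O}$.
\end{proof}

\appendix
\section{On weakening the regularity}
Although it is not needed above, the same argument gives the inequality in the
generality of \cite[Proposition 4.12]{BM}. Let $\phi$ be a lift of an
orientation preserving $C^1$ circle diffeomorphism with $\log\phi'\in H^1$, and
suppose that $\phi$ is a $C^1$ limit of balanced $C^1$ diffeomorphisms. The
proof of Proposition \ref{KeyProp} uses only one continuous derivative, and a
uniform limit of continuous $\pi$-periodic functions with zeros has a zero. So
the proposition holds for $\phi$. The function $v$ in the proof of Lemma
\ref{WirtLem} now lies in $H^1_0$ of both $(0,\pi)$ and $(\pi,2\pi)$. The first
Dirichlet eigenvalue of these intervals is $1$, so $Q[v]\geq0$ and hence
$Q[\yY_\phi]\geq0$. The hypotheses on $\phi$ are preserved by inversion, and
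therefore
\[
 \int_0^{2\pi}\frac14\left(\frac{\phi''}{\phi'}\right)^2-(\phi')^2+1\dd t
 =Q[\yY_{\phi^{-1}}]\geq0.
\]

\end{document}
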